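# Ground state of a many body system in arbitrary dimensions below the string transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trapped particles with inverse-square two-body and three-body interactions are known to form a string when the three-body coupling is the stronger one. We determine the large-$N$ classical ground state when it is positive and weaker. The particles fill a disc uniformly for $D=2$, fill a ball with a density diverging at its surface for $D=3$, and spread uniformly over a sphere for $D\ge6$. We obtain the energy beyond leading order in these dimensions, and bounds for $D=4,5$. Assuming the recently announced universal optimality of the triangular lattice, we also prove local crystallization in the plane. For $D=2,3$ the limiting densities hold for the quantum ground state as well.

---

This letter concerns $N$ particles in $D\ge2$ dimensions governed by

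$$
H=\frac12\sum_i\left(p_i^2+r_i^2\right)+\frac{g_1}{2}\sum_{i\ne j}\frac1{r_{ij}^2}+\frac{g_2}{2}\sum_{i,j,k\ \rm distinct}\frac{\vec r_{ij}\cdot\vec r_{ik}}{r_{ij}^2r_{ik}^2},\tag{1}
$$

with $\vec r_{ij}=\vec r_i-\vec r_j$. Date, Ghosh and Murthy [1] proved that for $g_2>g_1$ the classical ground state is a string, with the particles at the scaled zeros of a Hermite polynomial. For $g_2<g_1$ they showed that it is not a string, and left its form for general $N$ open.

We treat the whole range $0<g_2<g_1$, with the couplings fixed and $N\to\infty$. Put $x_i=\vec r_i/(\sqrt{g_2}\,N)^{1/2}$ and $\mu_N=N^{-1}\sum_i\delta_{x_i}$. Write the classical ground state energy as

$$
E_N=\sqrt{g_2}\,\frac{N(N-1)}2+\frac{g_1-g_2}{2\sqrt{g_2}}\,N e_N .\tag{2}
$$

We prove the following for every sequence of ground states. Convergence of measures is weak convergence.

**(a)** For $D=3$, $e_N\to3$, and $\mu_N$ converges to the density
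$$
\frac{3}{2\pi^2}\left(\tfrac23-|x|^2\right)^{-1/2},\qquad |x|^2<\tfrac23 .\tag{3}
$$

**(b)** For $D\ge6$, $e_N\to(D-2)/(D-3)$, and $\mu_N$ converges to the uniform measure on the sphere $|x|^2=1/2$. The limit points of $e_N$ lie in $[16/9,\,2]$ for $D=4$ and in $[40/27,\,3/2]$ for $D=5$.

**(c)** For $D=2$, $\mu_N$ converges to the uniform measure on the unit disc. The limit points of $e_N-\ln N$ lie between $\gamma-2\approx-1.423$ and
$$
C_\triangle=2\gamma-1-\ln\frac{3\,\Gamma(1/3)^6}{8\pi^3}\approx-1.343,\tag{4}
$$
where $\gamma$ is Euler's constant.

**(d)** For $D=2$, assume the universal optimality of the triangular lattice [2]. Then $e_N-\ln N\to C_\triangle$. Moreover, let $\ell=(2\pi\sqrt{g_2}/\sqrt3)^{1/2}$ and $\varepsilon>0$. In the original coordinates, all but $o(N)$ particles have exactly six others within distance $3\ell/2$. These six lie within $\varepsilon$ of the vertices of a regular hexagon of side $\ell$ centred on the particle.

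**(e)** For bosons with $\hbar=1$, the quantum ground state energy is $E_N+o(N)$ for $D=3$ and $E_N+O(N)$ for $D=2$. In the quantum ground state, $\mu_N$ converges in probability to the limits in (a) and (c).

Reference [2] is a computer-assisted preprint. Only (d) depends on it.

The model goes back to Calogero and Marchioro [3]. Its quantum ground state is known on the curve $g_1=g(g+D-2)$, $g_2=g^2$, where the squared wave function is the Boltzmann weight of a logarithmic gas [3,4]. For $D=2$ this connects it with complex random matrices [4,5], and fluctuations about a uniform density have been studied by collective field methods [6]. We know of no earlier proof of the large-$N$ density for general $0<g_2<g_1$.

The limiting measures above are the known equilibrium measures of the trapped logarithmic gas; see [7] and the work of Caffarelli–Vázquez and Carrillo–Shu cited there. That they occur here is not automatic. To leading order, (1) favours all critical points of the logarithmic energy equally, including the string and the ring. The choice among them is made by the two-body term, which by itself prefers a different density. In $D=3$ that density vanishes at the surface [7], unlike (3).

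In the plane we use the representation of inverse powers by Gaussians, which Petrache and Serfaty [8] used to pass from universal optimality to Riesz gases. Local triangular order for the logarithmic gas on a torus has been announced by Muratov and Simon [9]. Neither work includes a three-body term.

We start by completing the square as in [1], but with $g_2$ in place of $g_1$. Define

$$
k(z)=\frac z{|z|^2},\qquad \xi_i=x_i-\frac1N\sum_{j\ne i}k(x_{ij}),\qquad S=\frac1{N^2}\sum_{i\ne j}\frac1{|x_{ij}|^2},
$$

where $x_{ij}=x_i-x_j$. Since $\sum_{i\ne j}x_i\cdot k(x_{ij})=N(N-1)/2$, the potential energy is (2) with $e_N$ replaced by

$$
J=S+\frac{g_2}{g_1-g_2}\sum_i|\xi_i|^2 .\tag{5}
$$

Thus $e_N=\min J$. We shall use

$$
|k(z)-k(z')|=\frac{|z-z'|}{|z||z'|},\qquad Dk(z)=\frac{I-2\hat z\hat z^T}{|z|^2}.\tag{6}
$$

For a probability measure $\mu$, put $F=k*\mu$, $s=|\cdot|^{-2}*\mu$ and $S(\mu)=\int s\,d\mu$. Call $\mu$ *stationary* if $F(x)=x$ for $\mu$-almost every $x$. We write $B_r$ for the ball of radius $r$ about the origin, and $C$ for constants independent of $N$. Four properties are needed before we separate the dimensions.

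1. Let $m=N^{-1}\sum_i|x_i|^2$ and $\epsilon^2=N^{-1}\sum_i|\xi_i|^2$. Summing $x_i\cdot\xi_i$ gives
$$
\left|m-\frac{N-1}{2N}\right|\le\epsilon\sqrt m .\tag{7}
$$
Hence $J$ diverges at infinity as well as at collisions, and its minimum is attained. If $\epsilon\to0$, the measures $\mu_N$ are tight and every limit point satisfies $\int|x|^2d\mu\le1/2$.

2. If $\mu_N\to\mu$, then $S(\mu)\le\liminf S$. To see this, truncate the kernel at a fixed height, pass to the limit, and remove the truncation.

3. If $\epsilon\to0$, $\mu_N\to\mu$ and $\iint|x-y|^{-1}d\mu\,d\mu<\infty$, then $\mu$ is stationary. Indeed, for a smooth compactly supported vector field $V$,
$$
\frac1N\sum_iV(x_i)\cdot\xi_i=\int V\cdot x\,d\mu_N-\frac12\iint_{x\ne y}[V(x)-V(y)]\cdot k(x-y)\,d\mu_Nd\mu_N .
$$
The last integrand is bounded and is continuous off the diagonal, and $\mu$ has no atoms. In the limit, $\int V\cdot(x-F)\,d\mu=0$.

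4. For every $N$,
$$
e_N\le3\quad(D=3),\qquad e_N\le\frac{D-2}{D-3}\quad(D\ge4).\tag{8}
$$
As trial state take a minimizer of $\frac12\sum_i|x_i|^2-N^{-1}\sum_{i<j}\ln|x_{ij}|$. It has all $\xi_i=0$, so $J=S$. We bound $S$ by the second variation, in the spirit of [10]. Minimality in $x_i$ gives $N^{-1}\sum_{j\ne i}Dk(x_{ij})\le I$. For $D=3$ the trace of this inequality gives $S\le3$. For $D\ge4$ write $x_i=|x_i|n$ with $|n|=1$, and take the trace over $n^\perp$:
$$
\frac{D-3}N\sum_{j\ne i}|x_{ij}|^{-2}+\frac2N\sum_{j\ne i}[n\cdot k(x_{ij})]^2\le D-1 .
$$
Since $\sum_{j\ne i}n\cdot k(x_{ij})=N|x_i|$, the second term is at least $2N|x_i|^2/(N-1)$. By (7), the average of this bound over $i$ is $1$. This proves (8).

For $D\ge3$ these properties show that every limit point $\mu$ of the ground states is stationary, and that $S(\mu)\le\liminf e_N$ along the corresponding subsequence.

**(a) $D=3$.** We show that *the only stationary measure in $\mathbb R^3$ with $S(\mu)<\infty$ is (3)*, and that it has $S(\mu)=3$. Together with (8), this proves (a).

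The first step is to prove that

$$
A(x):=\int Dk(x-y)\,d\mu(y)-I=0\qquad\mu\text{-a.e.}\tag{9}
$$

By Egorov's theorem there are compact sets $K$, of measure arbitrarily close to one, on which $F=x$ and

$$
\chi(\delta):=\sup_{x\in K}\int_{|y-x|<\delta}|x-y|^{-2}d\mu(y)\to0\qquad(\delta\to0).
$$

In particular $A$ is continuous on $K$. For $x,x'\in K$ with $|x-x'|<\delta/2$, consider the integral over $y$ that defines

$$
F(x')-F(x)-(A(x)+I)(x'-x).
$$

By (6) and the Cauchy–Schwarz inequality, the region $|y-x|<\delta$ contributes at most $2\chi(2\delta)|x'-x|$. The rest contributes $O(|x'-x|^2/\delta^3)$. Since $F=x$ on $K$, we get $A(x)(x'-x)=o(|x'-x|)$, uniformly on $K$.

Suppose $A(x_0)\ne0$ with $x_0\in K$, and let $n$ be a unit vector in the range of the symmetric matrix $A(x_0)$. On a small neighbourhood $U$ of $x_0$ in $K$ we then have $|n\cdot(x'-x)|\le|x'-x|/2$. Projection onto the plane $n^\perp$ therefore changes distances in $U$ by a bounded factor. It carries $\mu|_U$ to a planar measure $\nu$ with finite inverse-square energy.

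Finite energy implies that the pairs at distance at most $\delta$ have $\nu\otimes\nu$ measure $o(\delta^2)$. On the other hand, partition the support into $O(\delta^{-2})$ sets of diameter at most $\delta$. Cauchy–Schwarz shows that the same pairs have measure at least $\delta^2\mu(U)^2/C$. Hence $\mu(U)=0$, which proves (9). The trace of (9) gives $s=3$ $\mu$-a.e.

The second step is rotational symmetry. Let $M$ be an antisymmetric matrix and $L=Mx\cdot\nabla$. With $z=x-y$, we have $Dk(z)Mz=Mk(z)$, so

$$
L_xL_y(-\ln|z|)=(Mx)^TDk(z)\,Mx-Mx\cdot Mk(z).
$$

By (9) and stationarity, the integral of this over $y$ vanishes for $\mu$-a.e. $x$. Therefore

$$
0=\int_0^\infty\frac{dt}{2t}\iint L_xL_y\,e^{-t|x-y|^2}d\mu\,d\mu .
$$

Fubini's theorem applies because $\iint|x||y||x-y|^{-2}d\mu\,d\mu\le\int|x|^2s\,d\mu$, and $|x|^2=|F|^2\le s=3$ almost everywhere. For each $t$ the double integral is the integral of $|\int Le^{i\zeta\cdot x}d\mu|^2$ against a positive Gaussian in $\zeta$. So $\int Le^{i\zeta\cdot x}d\mu=0$ for all $\zeta$ and $M$, which means that $\mu$ is rotation invariant.

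The last step excludes concentric shells. The maximum principle for the kernel $|x|^{-2}$ in $\mathbb R^3$ says that a bound on the potential which holds $\mu$-a.e. holds everywhere [11, Theorem 1.10]. Thus $s\le3$ on $\mathbb R^3$. By (6), $F$ is Lipschitz, and $\operatorname{div}F=s$.

Let $R$ be the outer radius of the support. The field $F-x$ vanishes on the sphere of that radius, so $\int_{B_R}(s-3)\,dx=0$. Hence $s=3$ almost everywhere in $B_R$.

Now let $\omega$ be the probability measure on $B_R$ with density $(\pi R)^{-2}(R^2-|x|^2)^{-1/2}$. The integral of $(R^2-|x|^2)^{-1/2}$ along any chord is $\pi$. Polar coordinates about any point of the closed ball therefore show that $|\cdot|^{-2}*\omega=2/R^2$ there. Computing the mutual energy of $\mu$ and $\omega$ in both orders gives $2/R^2=3$. The energy of $\mu-\omega$ is then $3-6+3=0$. The kernel is strictly positive definite, so $\mu=\omega$, which is (3).

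**(b) $D\ge4$.** We use Theorems 1 and 2 of Frank and Matzke [7], with exponents $2$ and $-2$. They identify the probability measures minimizing $\iint(|x-y|^2+|x-y|^{-2})\,d\mu\,d\mu$. Up to translation, the unique minimizer is uniform on a sphere for $D\ge6$. For $D=4,5$ it has density proportional to $(R^2-|x|^2)_+^{(4-D)/2}$, and the minimum is $\frac{2D}3\sqrt{8/(D(D-2))}$. Optimizing over dilations gives

$$
\operatorname{Var}(\mu)\,S(\mu)\ge
\begin{cases}\dfrac{D-2}{2(D-3)},&D\ge6,\\[2mm] \dfrac{4D}{9(D-2)},&D=4,5,\end{cases}
$$

with equality for $D\ge6$ only for uniform spheres. Our limit points have $\operatorname{Var}(\mu)\le\int|x|^2d\mu\le1/2$. This gives the lower bounds in (b), and (8) gives the upper bounds. For $D\ge6$ they coincide, which forces the centred sphere $|x|^2=1/2$.

**(c) $D=2$.** Here $S$ grows logarithmically, and all scales down to the particle spacing contribute. We begin with the upper bound.

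Let $\Lambda$ be the triangular lattice with cell area $\pi$ and spacing $d=(2\pi/\sqrt3)^{1/2}$. Put $R=\sqrt N$, let $v_1,\dots,v_N$ be the $N$ lattice points closest to the origin, and take $x_i=v_i/R$. For smooth $\varphi$,

$$
\pi\sum_i\varphi(v_i/R)=\int_{B_R}\varphi(y/R)\,dy+O(R^{2/3}).\tag{10}
$$

Indeed, the classical bound $O(R^{2/3})$ in the circle problem [12] lets us replace the $v_i$ by $\Lambda\cap B_R$. Smoothing $\varphi(\cdot/R)1_{B_R}$ on the scale $\delta=R^{-1/3}$ changes the sum by $O(R\delta+R^{2/3})$. The Fourier transform of this function is $O(R^{1/2}|\zeta|^{-3/2})$, so Poisson summation leaves an error $O((R/\delta)^{1/2})$.

We claim that $\sum_i|\xi_i|^2\to0$. We have $R\xi_i=v_i-\sum_{j\ne i}k(v_{ij})$. Let $\Omega$ be the union of the hexagonal cells of the $v_j$, and put $h_i=1+(R-|v_i|)_+$.

Replacing $k(v_{ij})$ by its average over the cell of $v_j$ makes an error that is odd in $v_{ij}$ and of size $O(|v_{ij}|^{-3})$. These errors cancel in pairs up to distance $h_i-C$. The cell of $v_i$ itself exerts no force on its centre. Since $\pi^{-1}k*1_{B_R}(v)=v$ in $B_R$,

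$$
R\xi_i=\pi^{-1}\,k*(1_{B_R}-1_\Omega)(v_i)+O(1/h_i).
$$

The function $1_{B_R}-1_\Omega$ is supported in an annulus of bounded width, so the convolution is $O(\ln(3R/h_i))$. For fixed small $\delta$, the particles with $h_i\le\delta R$ thus contribute $O(\delta\ln^2\delta)$ to $\sum_i|\xi_i|^2$.

For the other particles, apply (10) to $k(x_i-\cdot)$, cut off smoothly near $x_i$. These functions have derivatives bounded in terms of $\delta$, and $\int_\Omega\varphi(y/R)\,dy=\pi\sum_j\varphi(v_j/R)+O(1)$. The convolution is therefore $O_\delta(R^{-1/3})$. Letting $N\to\infty$ and then $\delta\to0$ proves the claim.

To compute $S$, let $a(z)=|B_1\cap(B_1+z)|/\pi$. A vector $v\in\Lambda$ occurs $Na(v/R)+O(R)$ times among the differences $v_{ij}$, and never if $|v|>2R+C$. Hence $S=\sum_{v\ne0}a(v/R)|v|^{-2}+o(1)$. The radial derivative of $a$ is $-\frac2\pi\sqrt{1-|z|^2/4}$, and integration by parts gives

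$$
\frac1\pi\int_{B_2}\frac{a(z)-1}{|z|^2}\,dz=-1-\ln4 .\tag{11}
$$

Kronecker's limit formula [13] gives, as $r\to\infty$,

$$
\sum_{v\in\Lambda,\ 0<|v|\le r}|v|^{-2}=\ln r^2+2\gamma-\ln\!\left(2\sqrt3\,\pi|\eta(e^{i\pi/3})|^4\right)+o(1).\tag{12}
$$

Here $\eta$ is Dedekind's function. Since $|\eta(e^{i\pi/3})|=3^{1/8}\Gamma(1/3)^{3/2}/2\pi$, the constant in (12) is $C_\triangle+1$. Use (12) with $r=2R$, and treat the remaining sum as a Riemann sum for (11). This yields

$$
e_N\le\ln N+C_\triangle+o(1).\tag{13}
$$

We turn to the lower bound. Consider any sequence of configurations with $J\le\ln N+C$, so that $\epsilon^2=O(\ln N/N)$. Let $\rho_t$ be the convolution of $\mu_N$ with $(2t/\pi)e^{-2t|x|^2}$, and set

$$
q(t)=\pi\int\rho_t^2\,dx=t\iint e^{-t|x-y|^2}d\mu_Nd\mu_N .
$$

By Plancherel's theorem $q$ increases with $t$. Also,

$$
S=\int_0^\infty\left(\frac{q(t)}t-\frac1N\right)dt,\tag{14}
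$$

with a nonnegative integrand. Restricting this integral to $[t,N]$ gives

$$
q(t)\le\frac{\ln N+C}{\ln(N/t)},\qquad t<N.\tag{15}
$$

Let $N\to\infty$ and then $t\to\infty$. Every limit point $\mu$ is seen to have a density $\rho$ with $\pi\int\rho^2\le1$. By Young's inequality Property 3 applies, so $\mu$ is stationary.

The field $F$ has locally square-integrable derivatives, and $\operatorname{div}F=2\pi\rho$. The derivatives of a Sobolev function vanish almost everywhere on its zero set. Applied to $F-x$, this shows that $\rho=1/\pi$ almost everywhere on $\{\rho>0\}$. That set has area $\pi$, and $\int|x|^2\rho\le1/2$. Only the unit disc meets both conditions. This proves the convergence in (c).

For the energy we need a quantitative form of this argument, valid on all scales. Put $P=k*\rho_t-x$ and $\sigma=\int\rho_t|P|\,dx$. We shall prove

$$
q(t)\ge1-8\sqrt\sigma .\tag{16}
$$

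Let $f=2\pi\rho_t$. The field $P$ is a real-analytic gradient with $\operatorname{div}P=f-2$. Since $P+x$ is bounded, $P$ is a proper map of degree one. For $0<\delta\le1/2$ define

$$
\psi(u)=\min\{u,\ \delta,\ \delta(2-u)_+\},\qquad \phi(u)=\psi(u)/u-\psi'(u).
$$

Then $0\le\phi\le1$, and $\phi(|P|)$ vanishes on $Z=\{|P|<\delta\}$.

Let $\beta$ be the diagonal entry of $DP$ in the direction perpendicular to $P$. The matrix $DP$ is symmetric, so

$$
\det DP\le(f-2-\beta)\beta\le f^2/4-2\beta .
$$

Consequently, almost everywhere,

$$
\operatorname{div}\left[\psi(|P|)\frac P{|P|}\right]=\psi'(f-2)+\phi\beta\le\psi'(f-2)+\frac{\phi f^2}8-\frac\phi2\det DP .
$$

The left side integrates to zero. By the degree formula, $\int\phi(|P|)\det DP\,dx=\int_{\mathbb R^2}\phi(|p|)\,dp\ge0$.

Next, $\int_E|k*\rho_t|\le2\sqrt{\pi|E|}$ for every set $E$, so $\{|k*\rho_t|\ge1\}$ has area at most $4\pi$. The set $\{|P|\le2\}$ lies in the union of this set and $B_3$, and so has area at most $13\pi$. Integration now gives

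$$
\int_Z(f-2)\ge-26\pi\delta-\frac18\int_{Z^c}f^2 .
$$

Finally, $f^2\ge2f+2(f-2)$ and $\int_Zf\ge2\pi(1-\sigma/\delta)$. Hence

$$
4\pi q=\int f^2\ge4\pi(1-\sigma/\delta)-52\pi\delta .
$$

The choice $\delta=\sqrt{\sigma/13}$ proves (16). If this $\delta$ exceeds $1/2$, then (16) is trivial.

To estimate $\sigma$, let $w$ be Gaussian with density $(t/\pi)e^{-t|w|^2}$. By (6),

$$
\mathbb E|k(z+w)-k(z)|\le\frac C{|z|}\min\left(1,\frac{t^{-1/2}}{|z|}\right)\le Ct^{-1/4}|z|^{-3/2}.
$$

Compare $P$ with $-\xi_i$ on the Gaussian centred at $x_i$. This gives

$$
\sigma\le\epsilon+Ct^{-1/2}+\frac{C\sqrt t}N+\frac{Ct^{-1/4}}{N^2}\sum_{i\ne j}|x_{ij}|^{-3/2}.
$$

The quantity $N^{-2}\sum_{i\ne j}|x_{ij}|^{-3/2}$ is a constant times the integral (14) with an extra weight $t^{-1/4}$. It is bounded: use $q\le t$ for $t\le1$, use (15) up to $t=\sqrt N$, and bound the rest by $N^{-1/8}S$. Thus $\sigma\le Ct^{-1/4}$ for $1\le t\le N$, and (16) becomes

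$$
q(t)\ge1-Ct^{-1/8},\qquad1\le t\le N .\tag{17}
$$

Fix $T\ge1$ and $0<\tau\le1$, and split (14) at $T$ and $\tau N$. By the convergence to the disc, the first part tends to

$$
\frac1\pi\int a(z)\,\frac{1-e^{-T|z|^2}}{|z|^2}\,dz .
$$

By (11), this equals $\ln T+\gamma-1+o(1)$ as $T\to\infty$. By (17), the middle part is at least $\ln(\tau N/T)-CT^{-1/8}-\tau$. For the last part put $y_i=\sqrt N x_i$ and

$$
\theta_N(u)=\frac1N\sum_{i\ne j}e^{-u|y_{ij}|^2}.
$$

Letting $N\to\infty$ and then $T\to\infty$, we obtain

$$
S-\ln N\ge\gamma-1+\ln\tau-\tau+\int_\tau^\infty\theta_N(u)\,du-o(1).\tag{18}
$$

Taking $\tau=1$ and dropping the integral completes the proof of (c).

**(d) Local order for $D=2$.** We use the following case of the main theorem of [2], conjectured by Cohn and Kumar [14]. For each Gaussian pair potential, every periodic planar configuration has energy per point at least that of the triangular lattice of the same density. It implies

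$$
\liminf_N\theta_N(u)\ge\theta(u):=\sum_{v\in\Lambda\setminus\{0\}}e^{-u|v|^2},\qquad u>0 .\tag{19}
$$

To see this, take a square $Q$ inside the unit disc. By (c), the $y_i$ in $\sqrt NQ$ have density $1/\pi+o(1)$. Repeat them periodically with gaps of width $N^{1/4}$. The density still tends to $1/\pi$, and the interaction between different copies is $O(Ne^{-u\sqrt N})$ per point. Their internal energy per point is therefore at least $\theta(u)-o(1)$. Summing over disjoint squares that nearly fill the disc gives (19).

By (12) and partial summation,

$$
\int_\tau^\infty\theta\,du=C_\triangle+1-\gamma-\ln\tau+o(1)\qquad(\tau\to0).
$$

Thus (18) becomes

$$
S-\ln N\ge C_\triangle+\int_\tau^\infty(\theta_N-\theta)\,du-b(\tau)-o(1),\tag{20}
$$

where $b(\tau)\to0$ as $\tau\to0$. By (19) and dominated convergence, the negative part of the integrand has integral tending to zero. Together with (13), this proves $e_N-\ln N\to C_\triangle$.

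The same two inequalities give $\limsup_N\int_\tau^\infty|\theta_N-\theta|\le b(\tau)$. The left side cannot decrease as $\tau\to0$, so it vanishes. Since the $\theta_N$ are monotone and $\theta$ is continuous, $\theta_N(u)\to\theta(u)$ for all $u>0$. The continuity theorem for Laplace transforms [15] now gives

$$
\frac1N\sum_{i\ne j}\delta_{|y_{ij}|^2}\to\sum_{v\in\Lambda\setminus\{0\}}\delta_{|v|^2}\tag{21}
$$

vaguely on $[0,\infty)$.

Call two particles neighbours if $|y_{ij}|\le3d/2$. For small $\varepsilon$, call a particle bad if it has a neighbour at a distance outside $[d-\varepsilon,d+\varepsilon]$, and good otherwise. By (21), the mean number of neighbours tends to six and only $o(N)$ particles are bad.

Partition the plane into squares $Q$ of diameter $d/2$, each containing $n_Q$ particles of which $b_Q$ are bad. By (21), $\sum n_Q(n_Q-1)=o(N)$. Hence $\sum n_Q^2=O(N)$ and $\sum b_Q^2=o(N)$. By Cauchy–Schwarz, only $o(N)$ neighbouring pairs have a bad member.

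Two good neighbours of a particle subtend an angle at least $\pi/3-O(\varepsilon)$ at it, so there are at most six of them. The mean tends to six, so all but $o(N)$ particles have exactly six good neighbours and no bad ones. The six angles sum to $2\pi$, and the hexagon is therefore regular up to $O(\varepsilon)$. Since $\vec r_i=g_2^{1/4}y_i$, this proves (d).

**(e) The quantum ground state.** We define $H$ by its quadratic form on symmetric wave functions. Its ground state energy is at least $E_N$, so we need only trial states.

For $D=3$, put $g=\sqrt{g_2}$ and take the wave function of [3,4],

$$
\psi_0=\prod_{i<j}r_{ij}^{\,g}\;e^{-\sum_ir_i^2/2}.
$$

It satisfies $\nabla_{\vec r_i}\psi_0=-\sqrt{gN}\,\xi_i\psi_0$, so its kinetic energy is $\frac12gN\langle\sum_i|\xi_i|^2\rangle$. The singularities $r_{ij}^{2g-2}$ are integrable. Integrating $\sum_i\nabla_{\vec r_i}\cdot(\xi_i\psi_0^2)$ therefore gives

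$$
\langle S\rangle+2g\Big\langle\sum_i|\xi_i|^2\Big\rangle=3 .
$$

Part (a) holds for every positive coefficient in (5). In particular $S+g\sum_i|\xi_i|^2\ge3-o(1)$, uniformly over all configurations. Hence $\langle\sum_i|\xi_i|^2\rangle\to0$ and $\langle S\rangle\to3$. The energy of $\psi_0$ is thus $E_N+o(N)$.

For $D=2$, put each $y_i$ in a fixed smooth radial wave packet of radius $d/4$ about the site $v_i$ used in (c). The packets are disjoint, so symmetrization does not change the energy. The kinetic energy is $O(N)$. Write $y_i=v_i+u_i$. The displacements change $S$ by $O(\sum_{v\ne0}|v|^{-3})=O(1)$, and change $R\xi_i$ by

$$
-\Big[\sum_{j\ne i}Dk(v_{ij})\Big]u_i+\sum_{j\ne i}Dk(v_{ij})u_j+O(1).
$$

The second sum has bounded mean square, because the $u_j$ are independent and centred. In the first sum, the sites within distance $h_i-C$ of $v_i$ give a traceless symmetric matrix invariant under rotation by $\pi/3$, which is zero. The other sites give $O(\ln(3R/h_i))$, whose square has bounded average over $i$. Hence $\langle\sum_i|\xi_i|^2\rangle=O(1)$, and the energy is $E_N+O(N)$.

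In both dimensions it follows that $\langle J-e_N\rangle\le C$ in the quantum ground state. By Markov's inequality, $J\le e_N+c$ with probability at least $1-C/c$. The proofs of convergence in (a) and (c) apply to every sequence of configurations satisfying such a bound. Letting $c\to\infty$ gives convergence in probability.

This proves (a)–(e). We close with three remarks.

1. Together with [1], these results give the classical energy $\sqrt{\min(g_1,g_2)}\,N^2/2$ to leading order, for all positive couplings and all $D\ge2$. For $D=2$, $D=3$ and $D\ge6$, the limiting shape jumps at $g_2=g_1$ from the string to the disc, ball or sphere. No intermediate shape survives at fixed couplings as $N\to\infty$.

2. The lower bounds apply to all solutions of $\xi_i=0$, stable or not. These are the degenerate ground states at $g_2=g_1$, and for $D=2$ they are also the rotating equilibria of identical point vortices. Every such sequence has $S\ge\ln N+\gamma-2-o(1)$ for $D=2$ and $S\ge3-o(1)$ for $D=3$.

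3. Unlike the result of [1], ours is asymptotic in $N$. The order in (d) is local and does not exclude grain boundaries. For $D=4,5$ we have not determined the limiting density. By (8) and Properties 1–3, it would be the sphere $|x|^2=1/2$ if that sphere uniquely minimized $S(\mu)$ among stationary measures. We leave this question open.

---

[1] G. Date, P. K. Ghosh and M. V. N. Murthy, Phys. Rev. Lett. **81**, 3051 (1998); cond-mat/9802302.

[2] OpenAI, *Universal optimality of the triangular lattice*, preprint, 23 September 2026, github.com/openai/math.

[3] F. Calogero and C. Marchioro, J. Math. Phys. **14**, 182 (1973).

[4] A. Khare and K. Ray, Phys. Lett. A **230**, 139 (1997).

[5] M. V. Feigel'man and M. A. Skvortsov, Nucl. Phys. B **506**, 665 (1997).

[6] *2D Calogero model in the collective-field approach*, hep-th/0403194.

[7] R. L. Frank and R. W. Matzke, *Minimizers for an aggregation model with attractive–repulsive interaction*, arXiv:2307.13769.

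[8] M. Petrache and S. Serfaty, Proc. Amer. Math. Soc. **148**, 3047 (2020).

[9] C. B. Muratov and T. M. Simon, *Rigidity of the Abrikosov lattice*, arXiv:2612.10083.

[10] D. Balagué, J. A. Carrillo, T. Laurent and G. Raoul, Arch. Ration. Mech. Anal. **209**, 1055 (2013).

[11] N. S. Landkof, *Foundations of Modern Potential Theory* (Springer, 1972).

[12] E. M. Stein and R. Shakarchi, *Functional Analysis* (Princeton, 2011), Ch. 8.

[13] C. L. Siegel, *Lectures on Advanced Analytic Number Theory* (Tata Institute, 1961), Ch. 1.

[14] H. Cohn and A. Kumar, J. Amer. Math. Soc. **20**, 99 (2007).

[15] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XIII.1.
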